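\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\HH}{\mathbb H}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tw}{tw}

\begin{document}
\title[Twists of symmetric bundles by tame covers]{Tame actions of finite flat group schemes and twists of symmetric bundles}
\author{Claude}
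\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $L/K$ be a finite Galois extension in characteristic different from $2$, and let its group $\Gamma$ act by isometries on a quadratic space $(M,q)$ over $K$. These data produce a new quadratic space in two ways. The \emph{cohomological twist} is obtained by regarding the action as a cocycle with values in ${\bf O}(q)$. The \emph{algebraic twist} is obtained from $(L\otimes_KM,Tr\otimes q)$ by taking fixed points. Fr\"ohlich [F], following Serre [Se], showed that the two agree.

Cassou-Nogu\`es, Chinburg, Morin and Taylor proved the same statement for a torsor $X\to Y$ under a finite flat group scheme $G=\Spec(A)$ ([CCMT1], Theorem 4.1). They assume that $Y$ is the spectrum of a noetherian domain containing $1/2$. They also impose a hypothesis ${\bf H_2}$: the group $G$ is generically \'etale, and the counit maps the integrals of $A$ onto the square of a principal ideal. This hypothesis is still in force in [CT]. The cohomological twist is studied for general group schemes in [CCMT2] and [CM]. For ramified covers, the algebraic twist was considered in [CET], following [EKV], for constant groups acting on regular schemes with odd ramification along a divisor with normal crossings. The outcome there is a comparison of Hasse--Witt invariants (see also [CCMT2]). The passage from torsors to tame actions of group schemes is proposed in the introduction of [CCMT1].

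In this paper we remove all the above hypotheses for torsors, and we then determine how far the theorem extends to tame actions. For torsors the two twists are isometric over every scheme $Y$ and for every finite locally free $G$ (Theorem \ref{torsor}). For a ramified tame cover $f:X\to Y$ with Gorenstein fibres and inertia group schemes of odd order, we construct a canonical algebraic twist $\tilde M_X$. The cohomological twist is now the equivariant bundle $\cO_X\otimes M$. It cannot be isometric to $f^*\tilde M_X$ if some inertia group acts non-trivially on $M$, and the question becomes whether
$$f^*[\tilde M_X]=[\cO_X\otimes M]\quad\mbox{in the equivariant Witt group }W^G(X).$$

One might expect inertia of odd order to be sufficient. It is not, even for smooth projective varieties over ${\bf R}$. The correct condition is that \emph{no non-trivial irreducible representation of an inertia group is Galois conjugate to its dual}. Our main result, Theorem \ref{main}, assumes that $2$ is invertible. It states that this condition is necessary and sufficient for the two twists of every equivariant symmetric bundle to agree over the henselizations of $Y$. For regular covers, of any dimension, it states that the condition makes them agree globally. The algebraic twist is then a ring isomorphism $W^G(X)\simeq W(Y)$, inverse to $f^*$. Regularity cannot simply be omitted from the global statement. For covers of Kummer type, however, Theorem \ref{kummer} gives an explicit identity in the Grothendieck--Witt group over an arbitrary base. We do not treat actions which are not tame.

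The result for torsors follows from descent and from the classical duality theory of Hopf--Galois extensions ([P], [KT]), once the trace form is allowed to take its values in a suitable equivariant line bundle. Under ${\bf H_2}$ this form is the rescaled trace form used in [CT]. The substance of the paper lies in the ramified case. There we use Balmer's triangular Witt groups, the filtration by codimension of [BW], and a d\'evissage in the manner of [QSS]. The proof of Theorem \ref{kummer} adapts the method of [EKV] and [CET], where self-dual lattices are compared on an auxiliary cover, one branch component at a time.

The paper is arranged as follows. Section 2 deals with fixed points, duality and inertia for tame actions. In Section 3 we construct the square root of the codifferent and define the algebraic twist. The three comparison theorems are stated and proved in Section 4. Section 5 contains examples, including those which show the limits of Theorem \ref{main}.

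\section{Tame actions and fixed points}

In this section we show that, for a tame action, taking fixed points is compatible with duality. We then describe the equivariant modules on a fibre.

\subsection{Integrals and tameness}

Let $Y$ be a scheme, let $G=\Spec(A)$ be a finite locally free group scheme over $Y$, and let $A^D$ be the dual of $A$. We do not suppose $2$ invertible unless we say so. Modules are quasi-coherent, and unadorned tensor products are over $\cO_Y$. A $G$-module $N$ is the same as a left $A^D$-module. We write $N^G$ for its fixed points and $N_G$ for its largest quotient with trivial action.

We use the theorem of Larson--Sweedler and Pareigis [P] in the following form. The module $J=(A^D)^G$ of left integrals is invertible over $\cO_Y$ and its formation commutes with base change. Moreover, if $\theta$ is a local basis of $J$, then the pairing $(a,a')\mapsto\langle\theta,aa'\rangle$ on $A$ is perfect.

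Since $J$ is a right ideal of $A^D$, the rule $g\cdot\theta=\theta g^{-1}$ makes it a $G$-module. We always use this structure, and we denote the dual $G$-module by $\Lambda$. The action on $\Lambda$ is trivial only when $A^D$ is unimodular. For a $G$-module $N$, the map $\theta\otimes v\mapsto\theta v$ induces
\begin{equation}\label{norm}
(J\otimes N)_G=J\otimes_{A^D}N\longrightarrow N^G .
\end{equation}
This map is bijective for $N=A^D$, and hence for every projective $A^D$-module.

Let $f:X\to Y$ be finite, locally free and surjective, with a right action of $G$ over $Y$, and put $B=f_*\cO_X$. We identify equivariant sheaves on $X$ with $(G,B)$-modules on $Y$. Those which are locally free of finite rank on $X$ are called \emph{equivariant bundles}.

\medskip
\noindent{\bf Definition 1} {\it The action is tame if $JB=\cO_Y$. It is a tame cover if, in addition, the fibre of $X$ over the generic point of each irreducible component of $Y$ is a torsor.}
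\medskip

The first condition is that of Childs and Hurley [CH]; see [CEPT], [AOV] and [Ma] for related formulations. Tame actions are stable under all base changes, and tame covers under flat ones. A torsor is a tame cover: after a faithfully flat base change we have $B=A$, and then $\theta a=\langle\theta,a\rangle1_A$.

\begin{lem}\label{exact}
Suppose that the action is tame.
\begin{itemize}
\item[i)] We have $B^G=\cO_Y$. On $(G,B)$-modules the functor $N\mapsto N^G$ is exact, and it commutes with base change and with tensor products by $\cO_Y$-modules. It takes equivariant bundles to vector bundles on $Y$.
\item[ii)] The map \eqref{norm} is bijective for every $(G,B)$-module $N$.
\end{itemize}
\end{lem}

\begin{proof}
We may suppose that $Y$ is affine, that $J=\cO_Y\theta$, and that $\theta c=1$ for some $c\in B$. The map $v\mapsto\theta(cv)$ sends $N$ into $N^G$, and for $v\in N^G$ we have $\theta(cv)=(\theta c)v=v$. It is therefore a functorial $\cO_Y$-linear projector onto $N^G$, compatible with base change. This proves i).

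Both sides of \eqref{norm} are now right exact in $N$ and commute with direct sums. Give $B\otimes A^D$ the diagonal action. Since $\Hom_{G,B}(B\otimes A^D,N)=N$, every $N$ has a presentation by direct sums of copies of this module. It is projective over $A^D$, because the functor $\Hom_G(B\otimes A^D,-)=\Hom_{\cO_Y}(B,-)$ is exact. This proves ii).
\end{proof}

\subsection{The form on the fixed points}

For the rest of this section the action is tame. We define the \emph{normalized codifferent} to be the $(G,B)$-module
$$\omega=\sHom_{\cO_Y}(B,\Lambda).$$
It has a canonical fixed section $t$, given by $t(b)(\theta)=\theta b$. It is invertible over $B$ if and only if the fibres of $f$ are Gorenstein. If $X$ is a torsor then $t$ is a $B$-basis of $\omega$. Indeed, by descent it suffices to treat $B=A$, where this is the theorem quoted above.

\begin{lem}\label{dual}
The section $t$ is an $\cO_Y$-basis of $\omega^G$. For every finitely presented $(G,B)$-module $N$, restriction to fixed points gives an isomorphism
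$$\sHom_B(N,\omega)^G\simeq\sHom_{\cO_Y}(N^G,\cO_Yt).$$
A section $\varphi$ of the left-hand side satisfies $\varphi(\theta v)=\varphi(v)(1)(\theta)\,t$ for $v\in N$ and $\theta\in J$.
\end{lem}

\begin{proof}
Adjunction and Lemma \ref{exact} ii) give
$$\sHom_B(N,\omega)^G=\sHom_{\cO_Y}(N,\Lambda)^G=\sHom_{\cO_Y}((J\otimes N)_G,\cO_Y)=\sHom_{\cO_Y}(N^G,\cO_Y).$$
A linear form $l$ on $N^G$ corresponds to the map $\varphi$ with $\varphi(v)(b)(\theta)=l(\theta(bv))$. Taking $N=B$ shows that $t$ is a basis of $\omega^G$. If $v$ is fixed then $\theta(bv)=(\theta b)v$, so that $\varphi(v)=l(v)t$. For arbitrary $v$ it follows that $\varphi(\theta v)=l(\theta v)t=\varphi(v)(1)(\theta)t$.
\end{proof}

A \emph{lagrangian} of a perfect equivariant symmetric form is a $G$-stable subbundle which equals its orthogonal. A form which has a lagrangian is \emph{metabolic}.

\begin{prop}\label{form}
Suppose that $\omega$ is invertible. Let $P$ be an equivariant bundle and let $\beta:P\otimes_BP\to\omega$ be equivariant, symmetric and perfect. Then the formula
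$$\beta^G(\theta v,w)=\beta(v,w)(1)(\theta)\qquad(\theta\in J,\ v\in P,\ w\in P^G)$$
defines a symmetric bundle $(P,\beta)^G=(P^G,\beta^G)$ on $Y$, and
\begin{equation}\label{restr}
\beta(v,w)=\beta^G(v,w)\,t\qquad(v,w\in P^G).
\end{equation}
This construction commutes with base change and orthogonal sums, and it preserves metabolic forms.
\end{prop}

\begin{proof}
Define $\beta^G$ by \eqref{restr}. It is symmetric, and by Lemma \ref{dual} it is perfect and satisfies the first formula. If $\cF$ is a lagrangian of $P$, then the sequence $0\to\cF\to P\to\sHom_B(\cF,\omega)\to0$ is exact. Taking fixed points shows that $\cF^G$ is a lagrangian of $P^G$. The remaining assertions follow from Lemma \ref{exact}.
\end{proof}

\noindent{\bf Remark} The first formula is that of [CCMT1], Section 2.2. It presupposes that $P^G=JP$. If $B^G=\cO_Y$ and this equality holds for the hyperbolic form on $B\oplus\omega$, then $JB=\cO_Y$. So tameness is necessary if the formula is to apply to every $(P,\beta)$.

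\subsection{Inertia groups}

Let $y$ be a point of $Y$ with residue field $k$, and let $x\in X(\bar k)$ lie above it. The \emph{inertia group} $I_x\subset G_{\bar k}$ is the scheme-theoretic stabilizer of $x$. Let $\cC_y$ be the category of $(G_k,B_k)$-modules of finite dimension over $k$. These are the finite modules over a finite dimensional algebra, the smash product of $B_k$ and $A^D_k$.

\begin{lem}\label{fibre}
\begin{itemize}
\item[i)] The ring $B_k$ has a largest proper $G$-stable ideal $\mathfrak n_y$, and this ideal is nilpotent. If $\bar B=B_k/\mathfrak n_y$, then $\Spec(\bar B\otimes_k\bar k)$ is the orbit $I_x\backslash G_{\bar k}$.
\item[ii)] The group $I_x$ is linearly reductive. The semisimple objects of $\cC_y$ are those killed by $\mathfrak n_y$. The group $\Aut(\bar k/k)$ acts on the classes of irreducible representations of $I_x$, compatibly with duals, and the orbits correspond to the simple objects of $\cC_y$.
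\item[iii)] The only simple object with non-zero fixed points is $\bar B$. For every simple object $S$, the module $\Hom_k(S,\Lambda_k)$ is isomorphic to $S^\vee=\Hom_{\bar B}(S,\bar B)$.
\end{itemize}
\end{lem}

\begin{proof}
If two stable ideals satisfy $\mathfrak a+\mathfrak b=B_k$, then $\mathfrak a^G+\mathfrak b^G=k$ by exactness, so that one of them is $B_k$. Hence $\mathfrak n_y$ exists. Over $\bar k$ the same argument shows that there is only one orbit. Every non-empty stable closed subscheme of $X_{\bar k}$ therefore contains all the points, and $\mathfrak n_y$ is nilpotent. The object $\bar B$ is simple and its endomorphism ring is $\bar B^G=k$, so it remains simple over $\bar k$. Thus $\bar B\otimes_k\bar k$ is the ring of the orbit.

Taking the fibre at $x$ is an equivalence from equivariant modules on the orbit to representations of $I_x$. It respects tensor products, duals and fixed points. By Lemma \ref{exact} the group $I_x$ is linearly reductive, and so the smash product of $\bar B$ and $A^D_k$ is a separable $k$-algebra. Its simple modules correspond to the Galois orbits of its simple modules over $\bar k$. The nilpotent ideal $\mathfrak n_y$ kills every simple object, and ii) follows.

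The first part of iii) follows from $S^G=\Hom_{\cC_y}(\bar B,S)$. The functor $\Hom_k(-,\Lambda_k)=\Hom_{B_k}(-,\omega_k)$ is an exact duality on $\cC_y$. It takes $\bar B$ to a simple object, which has non-zero fixed points by Lemma \ref{dual}. Hence $\Hom_k(\bar B,\Lambda_k)\simeq\bar B$, and the last assertion follows by adjunction.
\end{proof}

For an equivariant bundle $\cE$ we put $\bar\cE=\cE\otimes_B\bar B$. By exactness, every equivariant map $\bar\cE\to\bar\cF$ lifts to an equivariant map $\cE\to\cF$ over a neighbourhood of $y$. By Nakayama's lemma and the finiteness of $f$, a lift of an isomorphism is an isomorphism over a neighbourhood of $y$. We call these two facts the \emph{lifting property}.

\medskip
\noindent{\bf Definition 2} {\it The action is odd at $y$ if $\bar B$ is the only simple object $S$ of $\cC_y$ with $S\simeq S^\vee$. Equivalently, no non-trivial irreducible representation of $I_x$ is conjugate to its dual under $\Aut(\bar k/k)$.}

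\begin{lem}\label{odd}
Suppose that $k$ has characteristic different from $2$.
\begin{itemize}
\item[i)] If the action is odd at $y$, then $I_x$ has odd order. The converse holds if $\Aut(\bar k/k)$ permutes the irreducible representations of $I_x$ through a group of odd order.
\item[ii)] If the action is not odd at $y$, then some simple object $S\not\simeq\bar B$ carries a perfect equivariant symmetric form $S\otimes_{\bar B}S\to\bar B$.
\end{itemize}
\end{lem}

\begin{proof}
By Nagata's theorem (see [AOV], Section 2), $I_x^0$ is diagonalizable and $\Gamma=I_x/I_x^0$ has order invertible in $k$. The order of $I_x^0$ is a power of the characteristic exponent of $k$, and so it is odd.

If $I_x$ has even order, then $\gamma^2=1$ has at least two solutions in $\Gamma$. The Frobenius--Schur formula for the number of solutions then shows that $\Gamma$ has a non-trivial irreducible orthogonal representation over $\bar k$. In particular the action is not odd.

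Suppose that $I_x$ has odd order, and let $V$ be irreducible and self-dual. The weights of $I_x^0$ on $V$ form one $\Gamma$-orbit, which has odd cardinality and is stable under inversion. So one weight is its own inverse, and is therefore trivial. Thus $V$ is a self-dual irreducible representation of the group $\Gamma$ of odd order, and it is trivial by Burnside's theorem. Finally, if $\sigma V\simeq V^\vee$ and $\sigma$ acts with odd order $m$, then $V\simeq\sigma^mV\simeq V^\vee$. This proves i).

If the action is not odd, the above provides a non-trivial irreducible $V$ which either is orthogonal, or is conjugate but not isomorphic to $V^\vee$. Let $S$ be the corresponding simple object. Then $V$, respectively $V\oplus V^\vee$, is a direct summand of $S\otimes_k\bar k$. Hence $S\otimes_k\bar k$ carries a non-zero equivariant symmetric form. The space of such forms commutes with extension of scalars, so $S$ carries one as well. It is perfect because $S$ and $S^\vee$ are simple.
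\end{proof}

\section{Twists by a tame cover}

From now on $f:X\to Y$ is a tame cover. Hypothesis ${\bf H_2}$ is used in [CCMT1] to extract a square root of the usual codifferent. We shall see that the normalized codifferent needs no such hypothesis.

\subsection{The square root of the normalized codifferent}

\begin{lem}\label{line}
Let $\cN$ be an equivariant line bundle. Then $\cN^G$ is a line bundle on $Y$. If $x$ lies above $y$ and $I_x$ has order $m$, then $\cN^{\otimes m}$ is equivariantly isomorphic to $B$ over a neighbourhood of $y$.
\end{lem}

\begin{proof}
The rank of $\cN^G$ is locally constant, and it equals $1$ at the generic points of $Y$ by descent along a torsor. Every character of $I_x$ is killed by $m$. Hence $\bar\cN^{\otimes m}\simeq\bar B$, and we apply the lifting property.
\end{proof}

\noindent{\bf Definition 3} {\it A square root for the cover consists of an equivariant line bundle $\cL$, an equivariant isomorphism $\mu:\cL\otimes_B\cL\to\omega$ and a global section $s$ of $\cL^G$ such that $\mu(s\otimes s)=t$.}
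\medskip

By \eqref{restr} we have $\mu^G(s,s)=1$, so that $s$ is a basis of the line bundle $\cL^G$. For a torsor we may take $\cL=B$, $\mu(b\otimes b')=bb't$ and $s=1$. A square root can only exist if the fibres of $f$ are Gorenstein.

\begin{prop}\label{root}
A tame cover with Gorenstein fibres and inertia groups of odd order has a square root, which is unique up to a unique isomorphism.
\end{prop}

\begin{proof}
Because of the uniqueness assertion, we may work locally on $Y$. By Lemma \ref{line} we may suppose that $\omega^{\otimes m}\simeq B$ with $m$ odd. Put $\cL=\omega^{\otimes(m+1)/2}$ and choose an equivariant isomorphism $\mu_0:\cL^{\otimes2}\to\omega$. Let $s$ be a local basis of $\cL^G$. By Proposition \ref{form} we have $\mu_0(s\otimes s)=ut$ for a unit $u$ of $\cO_Y$. Then $(\cL,u^{-1}\mu_0,s)$ is a square root.

Let $(\cL,\mu,s)$ and $(\cL',\mu',s')$ be two square roots. The square of $\cL'\otimes_B\cL^{-1}$ is trivial, and locally so is an odd power of it. Hence there is locally an equivariant isomorphism $\varphi:\cL\to\cL'$. It is unique up to a unit of $B^G=\cO_Y$, and exactly one choice satisfies $\varphi(s)=s'$. The maps $\mu$ and $\mu'\circ\varphi^{\otimes2}$ then differ by a unit of $\cO_Y$. Both send $s\otimes s$ to $t$, so they are equal.
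\end{proof}

\subsection{The algebraic twist}

We fix a square root $(\cL,\mu,s)$. An \emph{equivariant symmetric bundle on $X$} is an equivariant bundle $\cE$ with a perfect equivariant symmetric form $q:\cE\otimes_B\cE\to B$. A symmetric bundle $(M,q)$ on $Y$ with an orthogonal representation $\rho:G\to{\bf O}(q)$ gives the example $B\otimes M$, with the diagonal action. A symmetric bundle $V$ on $Y$ gives the example $f^*V=B\otimes V$, where $G$ acts on $B$ only.

\medskip
\noindent{\bf Definition 4} {\it The algebraic twist of $(\cE,q)$ is the symmetric bundle
$$(\tilde\cE,\tilde q)=(\cL\otimes_B\cE,\mu\otimes q)^G$$
on $Y$. For $\cE=B\otimes M$ we denote it by $\tilde M_X=(\cL\otimes M,\mu\otimes q)^G$.}
\medskip

Write $\HH(\cF)$ for the hyperbolic form on $\cF\oplus\cF^\vee$. The group $GW^G(X)$ is the Grothendieck group of equivariant symmetric bundles on $X$, modulo the relations $[\cE]=[\HH(\cF)]$ for $\cF$ a lagrangian of $\cE$. Its quotient by the hyperbolic classes is the Witt ring $W^G(X)$. By Proposition \ref{form} the algebraic twist induces an additive map
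$$\tw:W^G(X)\longrightarrow W(Y).$$
The map $v\mapsto s\otimes v$ is an isometry from $V$ onto the twist of $f^*V$. Hence
\begin{equation}\label{retract}
\tw\circ f^*=\mathrm{id}.
\end{equation}

\noindent{\bf Remarks}

\noindent{\bf 1.} For a torsor we have $\tilde M_X=(B\otimes M)^G$, with the form
$$\tilde q\Big(\theta(b\otimes m),\sum_jb_j\otimes m_j\Big)=\sum_j\theta(bb_j)\,q(m,m_j).$$
Under ${\bf H_2}$ the module $J$ has a basis $\theta$ which acts on $B$ as $\lambda^{-1}Tr$, where $\lambda$ is a square ([CCMT1], Corollary 3.3 and Section 3.2). Multiplication by $\lambda^{-1/2}$ then identifies $\tilde M_X$ with the bundle $(\mathcal D^{-1/2}(B)\otimes M,Tr\otimes q)^A$ of [CCMT1], Definition 3.

\noindent{\bf 2.} For the covers considered in [CET], $\omega$ is the usual codifferent and $\cL$ is its usual square root.

\section{Comparison of the two twists}

Let $X$ be a torsor. The cohomological twist $M_{\rho(X)}$ is the symmetric bundle whose class in $\check H^1(Y,{\bf O}(q))$ is the image of the class of $X$ under $\rho$. In other words, ${\bf Isom}(M,M_{\rho(X)})=X\wedge^G{\bf O}(q)$.

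\begin{thm}\label{torsor}
Let $Y$ be any scheme, $G$ any finite locally free group scheme over $Y$, and $X$ a $G$-torsor. For every orthogonal representation $(M,q,\rho)$ of $G$ there is a canonical isometry $\tilde M_X\simeq M_{\rho(X)}$.
\end{thm}

Now let $X$ be a tame cover with a square root. Consider a $Y$-scheme $T$, a $G$-torsor $Z\to T$ and an equivariant $Y$-morphism $Z\to X$. Pulling back to $Z$ and descending to $T$ takes $B\otimes M$ to $M_{\rho(Z)}$, and it takes $f^*V$ to $V_T$. Thus $B\otimes M$ is the universal cohomological twist: it is the twist of $M$ by the torsor $X\to[X/G]$. Inertia groups act trivially on the fibres of $f^*\tilde M_X$, so in general these two bundles are not isomorphic. We therefore study the equality
\begin{equation}\label{star}
f^*[\tilde\cE]=[\cE]\quad\mbox{in }W^G(X).
\end{equation}

We call the cover \emph{regular} if $Y$ is a regular separated noetherian scheme of finite dimension, and every coherent $(G,B)$-module is locally of finite projective dimension over $B$. The second condition holds when $X$ is regular. It also holds for every torsor over such a $Y$, although such a torsor may be a singular scheme.

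\begin{thm}\label{main}
Let $f:X\to Y$ be a tame cover with a square root, and suppose that $2$ is invertible on $Y$.
\begin{itemize}
\item[i)] Let $y\in Y$. The action is odd at $y$ if and only if, after base change to the henselization of $\cO_{Y,y}$, the equality \eqref{star} holds for every equivariant symmetric bundle.
\item[ii)] If the cover is regular and the action is odd at every point of $Y$, then \eqref{star} holds for every equivariant symmetric bundle on $X$.
\end{itemize}
\end{thm}

By Lemma \ref{odd} and Proposition \ref{root}, the square root in ii) exists, and is unique, as soon as the fibres of $f$ are Gorenstein.

\medskip
\noindent{\bf Definition 5} {\it A tame cover is of odd Kummer type if there are $G$-stable effective Cartier divisors $E_1,\dots,E_r$ on $X$, effective Cartier divisors $D_i$ on $Y$ and odd positive integers $e_i$, with $e_iE_i=f^*D_i$, such that for every $y\in Y$ and every $x$ above $y$:
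\begin{itemize}
\item[a)] the action of $I_x$ on the fibres of the $\cO_X(E_i)$ with $y\in D_i$ gives an isomorphism $I_x\simeq\prod_{i:\,y\in D_i}\mu_{e_i}$;
\item[b)] the ideals of these $E_i$ generate $\mathfrak n_y$ in $B_k$.
\end{itemize}}

The model is $B=\cO_Y[z_1,\dots,z_r]/(z_i^{e_i}-d_i)$ with $G=\prod\mu_{e_i}$; compare [BB]. Torsors are the case $r=0$. The $e_i$ need not be invertible on $Y$, and the $D_i$ need not have normal crossings.

\begin{thm}\label{kummer}
A cover of odd Kummer type over any scheme has a unique square root. For every equivariant symmetric bundle $\cE$ on $X$ there are canonical equivariant symmetric bundles $\cE=\cE_0,\cE_1,\dots,\cE_r=f^*\tilde\cE$, which coincide away from the $E_i$, such that
$$f^*[\tilde\cE]=[\cE]+\sum_{i=1}^r\big([\HH(\cE_{i-1}\cap\cE_i)]-[\HH(\cE_{i-1})]\big)\quad\mbox{in }GW^G(X).$$
In particular \eqref{star} holds.
\end{thm}

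Together with \eqref{retract}, these theorems give:

\begin{cor}
In the situation of Theorem \ref{main} ii) or of Theorem \ref{kummer}, the map $f^*:W(Y)\to W^G(X)$ is a ring isomorphism with inverse $\tw$. In particular the algebraic twist is multiplicative on Witt classes. Moreover $[(\tilde M_X)_T]=[M_{\rho(Z)}]$ in $W(T)$ for every torsor $Z\to T$ which maps equivariantly to $X$ over $Y$.
\end{cor}

\subsection{Proof of Theorem \ref{torsor}}

Here $\cL=B$ and $\omega=Bt$. By \eqref{restr}, the form $\tilde q$ is the restriction to $(B\otimes M)^G$ of the $B$-bilinear extension of $q$. By faithfully flat descent along the torsor, the natural map $B\otimes\tilde M_X\to B\otimes M$ is bijective. It is therefore an isometry.

A section of $\tilde M_X$ is a map $v:X\to M$ such that $v(xg)=\rho(g)^{-1}v(x)$. For a $Y$-scheme $T$ and $x\in X(T)$, we have just seen that evaluation at $x$ is an isometry $(\tilde M_X)_T\to M_T$. Its inverse $\iota_x$ satisfies $\iota_{xg}=\iota_x\circ\rho(g)$. Hence $x\mapsto\iota_x$ induces a morphism of ${\bf O}(q)$-torsors
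$$X\wedge^G{\bf O}(q)\longrightarrow{\bf Isom}(M,\tilde M_X),$$
which is necessarily an isomorphism. \qed

\subsection{Proof of Theorem \ref{main} i)}

We may suppose that $Y=\Spec(R)$, where $R$ is a henselian local ring with closed point $y$.

\begin{lem}\label{hensel}
The map $\cE\mapsto\bar\cE$ is a bijection from the isometry classes of equivariant symmetric bundles over $B$ to those over $\bar B$. Moreover every semisimple object of $\cC_y$ has the form $\bar\cF$ for an equivariant bundle $\cF$.
\end{lem}

\begin{proof}
A semisimple object is a direct summand of $\bar P$, where $P=B\otimes(A^D)^n$ for some $n$. The map $\mathrm{End}_{G,B}(P)\to\mathrm{End}_{G,B}(\bar P)$ is a surjection of finite $R$-algebras. Since $R$ is henselian, idempotents lift along it. This proves the last assertion. A perfect symmetric form on $\bar\cF$ lifts to an equivariant form on $\cF$, which we may symmetrize. The result is perfect by the lifting property.

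It remains to prove injectivity. Let $\varphi:\cE\to\cE'$ be an equivariant lift of an isometry $\bar\cE\to\bar\cE'$, and let $\varphi^*$ be its adjoint. Then $u=\varphi^*\varphi$ is self-adjoint and reduces to the identity on $\bar\cE$. As $\mathfrak n_y$ is nilpotent, $u-1$ is nilpotent on $\cE\otimes_Rk$. By the Cayley--Hamilton theorem it lies in the radical of the finite commutative $R$-algebra $R[u]$. By Hensel's lemma $u=v^2$ for a unit $v$ of $R[u]$. Since $v$ is self-adjoint, $\varphi v^{-1}$ is an isometry.
\end{proof}

Suppose that the action is odd at $y$. In $\bar\cE$, the isotypic component of type $S$ is orthogonal to all components except that of type $S^\vee$. Choose one member of each pair $\{S,S^\vee\}$ with $S\not\simeq\bar B$, and let $N$ be the sum of the corresponding components. Then $\bar\cE\simeq(\bar B\otimes_kV_0)\perp\HH(N)$, where $V_0=\bar\cE^G$ is a symmetric space over $k$. Lift $V_0$ to a symmetric bundle $V$ over $R$, and lift $N$ to an equivariant bundle $\cF$. By Lemma \ref{hensel},
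$$\cE\simeq f^*V\perp\HH(\cF).$$
Hence $[\cE]=f^*[V]$, and \eqref{star} follows from \eqref{retract}.

Suppose that the action is not odd at $y$, and let $S$ be as in Lemma \ref{odd} ii). Since $S$ is self-dual, its multiplicity in $\bar\cE$ is even whenever $\cE$ is metabolic. This multiplicity therefore defines a homomorphism $W^G(X)\to{\bf Z}/2{\bf Z}$. It vanishes on the image of $f^*$. It takes the value $1$ on a symmetric bundle lifting $S$, and so \eqref{star} fails for that bundle. \qed

\subsection{Proof of Theorem \ref{main} ii)}

We use three results of Balmer. They apply to bounded derived categories of idempotent complete exact categories with duality in which $2$ is invertible. The last two also apply to thick subcategories stable under the duality, and to the corresponding quotients.
\begin{itemize}
\item[(W1)] The Witt group of the exact category is that of its bounded derived category ([Ba2], Theorem 4.3).
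\item[(W2)] If $\cK\subset\cT$ is thick and stable under the duality, then $W(\cK)\to W(\cT)\to W(\cT/\cK)$ is exact ([Ba1], Theorem 6.2; [BW], Theorem 2.1).
\item[(W3)] Let $\phi:C\to C^\#$ be a symmetric isomorphism, and let $\nu:L\to C$ satisfy $\nu^\#\phi\nu=0$. Then there are exact triangles
$$L^\perp\to C\xrightarrow{\nu^\#\phi}L^\#\to L^\perp[1],\qquad L\xrightarrow{\eta}L^\perp\to C'\to L[1],$$
with $\eta$ lifting $\nu$, such that $C'$ carries a symmetric form Witt equivalent to $(C,\phi)$ ([Ba1], Section 4, in particular Theorem 4.20).
\end{itemize}

Let $\cT$ be the bounded derived category of equivariant bundles on $X$, with the duality
$$C^\#=\sHom_B(C,\omega)=\sHom_{\cO_Y}(C,\Lambda).$$
Let $N$ be a coherent $(G,B)$-module. As an $\cO_Y$-module it is a quotient of a vector bundle $V$, because $Y$ is regular, separated and noetherian. So $N$ is a quotient of the equivariant bundle $B\otimes A^D\otimes V$. By the regularity of the cover, $N$ then has a finite resolution by equivariant bundles. Hence $\cT$ is also the bounded derived category of coherent $(G,B)$-modules, and we may use truncations in it.

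Let $\cT_Y$ be the bounded derived category of vector bundles on $Y$, and let $\Phi:\cT\to\cT_Y$ be the functor of fixed points. It preserves dualities by Lemma \ref{dual}. Tensoring with $\cL$ and using (W1), we identify $W^G(X)$ with $W(\cT)$, and $\tw$ with the map induced by $\Phi$.

Let $\cK$ be the kernel of $\Phi$. It consists of the complexes whose cohomology sheaves have no non-zero fixed points, and it is stable under $\#$. We have $\Phi f^*=\mathrm{id}$, and the cone of the natural map $f^*\Phi(C)\to C$ lies in $\cK$. So $\Phi$ induces a duality preserving equivalence $\cT/\cK\simeq\cT_Y$. If we show that $W(\cK)=0$, then $\tw$ is injective by (W2), and \eqref{star} follows from \eqref{retract}.

Let $\cK^p\subset\cK$ consist of the complexes whose cohomology is supported in codimension at least $p$ on $Y$. These subcategories are thick, they are stable under $\#$ and under truncation, and they vanish for $p>\dim Y$. By (W2) and descending induction on $p$, it suffices to prove:

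\begin{prop}
For every $p\ge0$, the Witt group of $\cQ=\cK^p/\cK^{p+1}$ is zero.
\end{prop}

\begin{proof}
In this proof $y$ always denotes a point of codimension $p$. For $C$ in $\cK^p$ the stalks $H^i(C)_y$ have finite length, and almost all of them are zero. Let $\ell(C)$ be the sum over $i$ and $y$ of their lengths as equivariant $B_y$-modules. The functors $H^i(-)_y$ are cohomological functors on $\cQ$. A morphism of $\cK^p$ becomes invertible in $\cQ$ exactly when all of them make it invertible.

Let $\Omega_y$ be the injective hull of the residue field of the regular local ring $\cO_y=\cO_{Y,y}$. The minimal injective resolution of $\cO_y$ ends with $\Omega_y$ in degree $p$. Its other terms receive no non-zero map from a module of finite length. Hence there are isomorphisms
\begin{equation}\label{local}
H^i(C^\#)_y\simeq\Hom_{\cO_y}\big(H^{p-i}(C)_y,\ \Omega_y\otimes\Lambda_y\big).
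\end{equation}
They are natural in the underlying complex of $\cO_y$-modules, and so they respect the actions of $B$ and $A^D$. The right-hand side is an exact functor of $H^{p-i}(C)_y$. By Lemma \ref{fibre} iii), this functor takes a simple object $S$ of $\cC_y$ to $S^\vee$.

Let $(C,\phi)$ be a symmetric space in $\cQ$. We show by induction on $\ell(C)$ that its Witt class is zero. If $\ell(C)=0$, then $C\simeq0$. Otherwise let $a$ be the least integer such that $H^a(C)_y\ne0$ for some $y$, and fix such a $y$. By \eqref{local} we also have $H^{p-a}(C)_y\ne0$, so that $a\le p-a$. We may replace $C$ by its truncation $\tau_{\ge a}C$.

Choose a simple equivariant submodule $S$ of $H^a(C)_y$. It is an object of $\cC_y$, and $S^G=0$ because $C$ lies in $\cK$. Since the action is odd at $y$, we have $S\not\simeq S^\vee$. Let $N\subset H^a(C)$ be the subsheaf of sections which are killed by the ideal of $\overline{\{y\}}$ and whose germ at $y$ lies in $S$. It is a coherent $(G,B)$-module, supported on $\overline{\{y\}}$, with $N_y=S$. Put $L=N[-a]$, and let $\nu:L\to C$ be the natural map. By \eqref{local}, $L^\#$ is isomorphic in $\cQ$ to $N'[a-p]$, where $N'=H^{p-a}(L^\#)$ and $N'_y\simeq S^\vee$.

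We claim that every morphism $L\to N'[a-p]$ in $\cQ$ is zero. Represent it by a diagram
$$L\longleftarrow C_1\xrightarrow{\ u\ }N'[a-p]$$
in $\cK^p$ whose left arrow is invertible in $\cQ$. We may replace $C_1$ by $\tau_{\le a}C_1$. If $a<p-a$, then $u=0$. If $a=p-a$, then $u$ factors through $U[-a]$, where $U$ is the image of $H^a(C_1)\to N'$. The stalk $U_y$ is a quotient of $S$ and a submodule of $S^\vee$, so it is zero. The other stalks of $U$ in codimension $p$ vanish because those of $N$ do. Thus $U[-a]$ lies in $\cK^{p+1}$, and the claim follows.

In particular $\nu^\#\phi\nu=0$, and we may apply (W3). The map $\nu$ is injective on all cohomology stalks in codimension $p$, and hence so is $\eta$. By \eqref{local} the map $\nu^\#\phi$ is surjective on these stalks. The two triangles therefore give $\ell(L^\perp)=\ell(C)-1$ and $\ell(C')=\ell(C)-2$. By induction the class of $(C,\phi)$ is zero.
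\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{kummer}}

For $a\in{\bf Z}^r$ put $B(a)=f_*\cO_X(\sum a_iE_i)$. These are equivariant line bundles, which we regard as fractional ideals of $B$. Let $h_i=(e_i-1)/2$ and $h=(h_1,\dots,h_r)$.

\begin{lem}\label{par}
\begin{itemize}
\item[i)] We have $B(a)^G=\cO_Y(\sum\lfloor a_i/e_i\rfloor D_i)$.
\item[ii)] Locally on $Y$, every equivariant bundle is a direct sum of bundles $B(a)$.
\item[iii)] There is an equivariant isomorphism $B(2h)\to\omega$ which sends $1$ to $t$. Hence $\cL=B(h)$, with $s=1$, is the square root.
\end{itemize}
\end{lem}

\begin{proof}
For i) and ii) we work near a point $y$, and we discard the indices $i$ with $y\notin D_i$. Write $\bar B(a)=B(a)\otimes_B\bar B$. By condition a) and Lemma \ref{fibre}, the $\bar B(a)$ are all the simple objects of $\cC_y$. Moreover $\bar B(a)\simeq\bar B$ only if $e_i$ divides $a_i$ for every $i$. The lifting property now gives ii).

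For i) we may tensor with powers of the $\cO_Y(D_i)$ and so suppose that $0\le a_i<e_i$. We must show that the map of line bundles $\cO_Y=B^G\to B(a)^G$ is surjective at $y$. By Lemma \ref{exact} it suffices to show that the cokernel
$$B(a)\otimes_B\big(B_k/B(-a)B_k\big)$$
of $B_k\to B(a)_k$ has no non-zero fixed points. By condition b), $\mathfrak n_y^j$ is the sum of the images of the $B(-b)$ with all $b_i\ge0$ and $\sum b_i=j$. The image of $B(-b)$ in $B_k/B(-a)B_k$ is zero if $b=a$, and also if some $b_i\ge e_i$. So the graded pieces of the $\mathfrak n_y$-adic filtration of the cokernel are quotients of sums of modules $\bar B(a-b)$, with $0\le b_i<e_i$ and $b\ne a$. None of these has non-zero fixed points, which proves i).

In particular $B(2h)^G=\cO_Y$. By Lemma \ref{dual} there is a unique equivariant map $\varphi:B(2h)\to\omega$ with $\varphi(1)=t$. Let $0\le a_i<e_i$. By i), the inclusion is a basis of $\sHom_B(B(a),B(2h))^G=B(2h-a)^G$. By i) and Lemma \ref{dual}, the restriction of $\varphi$ is a basis of $\sHom_B(B(a),\omega)^G$. So $\sHom_B(\cF,\varphi)^G$ is bijective for $\cF=B(a)$. By periodicity in $a$ and by ii), it is bijective for every equivariant bundle $\cF$. Taking $\cF=B\otimes A^D$ shows that $\varphi$ is bijective. Uniqueness of the square root follows from Proposition \ref{root}.
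\end{proof}

For $0\le i\le r$, let $\sigma_i:{\bf Z}^r\to{\bf Z}^r$ replace each $a_j$ with $j\le i$ by the nearest multiple of $e_j$, namely $e_j\lfloor(a_j+h_j)/e_j\rfloor$. The other coordinates are unchanged. Where $\cE=\bigoplus_\alpha B(a^\alpha)$, we put
$$\cE_i=\bigoplus_\alpha B(\sigma_ia^\alpha),$$
regarded as a sheaf of sections of $\cE$ with poles along the $E_j$.

We check that this is functorial. By Lemma \ref{par} i), an equivariant map $B(a)\to B(b)$ is multiplication by a section of $\cO_Y(\sum n_jD_j)$, where $a_j+n_je_j\le b_j$. In the $j$-th coordinate, $\sigma_i$ is non-decreasing and commutes with translation by $e_j$. Hence $(\sigma_ia)_j+n_je_j\le(\sigma_ib)_j$, and the map sends $B(\sigma_ia)$ into $B(\sigma_ib)$. Thus $\cE_i$ is independent of the decomposition, is defined on the whole of $X$, and is functorial in $\cE$.

Since the $e_j$ are odd, we have $\sigma_i(-a)=-\sigma_i(a)$. Therefore $(\cE^\vee)_i=(\cE_i)^\vee$, and $q$ extends to a perfect symmetric form on $\cE_i$. Clearly $\cE_0=\cE$. By Lemma \ref{par} we have $B\otimes(\cL\otimes_BB(a))^G=B(\sigma_ra)$. Hence $\cE_r=f^*\tilde\cE$, and by \eqref{restr} this identification is an isometry.

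The vectors $\sigma_{i-1}a$ and $\sigma_ia$ differ in at most one coordinate. So, summand by summand, one of $\cE_{i-1}$ and $\cE_i$ contains the other. It follows that $\cF_i=\cE_{i-1}\cap\cE_i$ and $\cE_{i-1}+\cE_i$ are equivariant bundles, dual to each other under $q$. The diagonal and the difference give an exact sequence
$$0\to\cF_i\to\cE_i\oplus\cE_{i-1}\to\cE_{i-1}+\cE_i\to0,$$
which shows that $\cF_i$ is a lagrangian of $(\cE_i,q)\perp(\cE_{i-1},-q)$. Likewise the diagonal is a lagrangian of $(\cE_{i-1},q)\perp(\cE_{i-1},-q)$. Subtracting the two resulting relations gives
$$[\cE_i]-[\cE_{i-1}]=[\HH(\cF_i)]-[\HH(\cE_{i-1})].$$
The theorem follows on summing over $i$. \qed

\section{Examples}

\subsection{Weil restrictions of Kummer covers}

Let $T$ be a scheme on which $2$ is invertible, and let $T'\to T$ be a connected finite \'etale Galois cover of degree $d$. Let $e\ge3$ be odd; it need not be invertible on $T$. Put
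$$G=\Res_{T'/T}\mu_e,\qquad X=Y=\Res_{T'/T}{\bf A}^1,\qquad f(z)=z^e,$$
and view $G$ as a group scheme over $Y$. After base change to $T'$ this is a product of $d$ Kummer covers. Hence it is a tame cover with Gorenstein fibres and inertia groups of odd order, and it has a square root.

The irreducible representations of $I_x$ are restrictions of characters of $G_{\bar k}=\mu_e^d$, and $\Aut(\bar k/k)$ acts on these through $\mathrm{Gal}(T'/T)$. If $d$ is odd, the action is therefore odd everywhere by Lemma \ref{odd}. If moreover $T$ is regular, separated, noetherian and of finite dimension, then Theorem \ref{main} ii) applies. For $d=2$ the situation is different.

\begin{prop}\label{counter}
Let $d=2$, and write $a\mapsto\bar a$ for the involution of $T'$. Let $M$ be the pull-back to $Y$ of the rank two bundle $\cO_{T'}$, with the form $Tr_{T'/T}(a\bar b)$, on which $g\in G$ acts as multiplication by $g/\bar g$. Then \eqref{star} fails for $\cE=B\otimes M$.
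\end{prop}

\begin{proof}
The zero section $T\subset X$ is fixed by $G$. Restrict an equivariant bundle $\cF$ to it and pull back to $T'$, where $G=\mu_e^2$. Let $m(\cF)$ be the rank of the part of weight $(1,-1)$; this is well defined because $T'$ is connected. The involution of $T'$ exchanges the weights $(1,-1)$ and $(-1,1)$, so that $m(\cF^\vee)=m(\cF)$. Hence $m$ is even on metabolic bundles, and it induces a homomorphism $W^G(X)\to{\bf Z}/2{\bf Z}$. This homomorphism vanishes on the image of $f^*$, whereas $m(B\otimes M)=1$.
\end{proof}

\noindent{\bf Remarks}

\noindent{\bf 1.} Take for $T'/T$ a quadratic extension of fields. The cover is regular, and so oddness in Theorem \ref{main} ii) cannot be weakened to inertia of odd order.

\noindent{\bf 2.} Let $T$ be the complex affine line with the points $0$ and $1$ identified. Let $T'$ be the union of two affine lines, with the point $0$ of each glued to the point $1$ of the other. This \'etale double cover is connected, but it splits over every residue field of $T$. By Lemma \ref{odd} the action is odd at every point of $Y$. So regularity cannot be omitted from Theorem \ref{main} ii).

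\subsection{A projective example}

A torsor trivializes its own twists. For a ramified cover, \eqref{star} implies the same statement for Witt classes. We show that, without oddness, even this weaker statement can fail.

Let $G_0=\mu_3^3/\mu_3$ act on ${\bf P}^2_{\bf C}$, with quotient map $f_0(z_0:z_1:z_2)=(z_0^3:z_1^3:z_2^3)$. Let $\chi$ be the character $\zeta_0\zeta_1\zeta_2$ of $G_0$. Define $G$ and $f:X\to Y$ by Weil restriction from ${\bf C}$ to ${\bf R}$. This is a tame cover of smooth projective varieties, with a group of order $81$. Let $M$ be the real plane ${\bf C}$ with the form $Tr(a\bar b)$, on which $g$ acts as multiplication by $\chi(g)/\overline{\chi(g)}$.

\begin{prop}
The bundles $f^*\tilde M_X$ and $\cO_X\otimes M$ have different classes in the ordinary Witt group $W(X)$.
\end{prop}

\begin{proof}
The cover $f_0$ is of odd Kummer type along the coordinate lines $E_0,E_1,E_2$. Let $\cL_0$ be its square root. The rational function $z_0z_1z_2/z_0^3$ has weight $\chi$ and divisor $E_0+E_1+E_2-3E_0$. By Lemma \ref{par} it follows that the two line bundles $(\cL_0\otimes\chi^{\pm1})^{G_0}$ are $\cO(1)$ and $\cO(-1)$, in some order. Over ${\bf C}$ the cover $f$ becomes $f_0\times f_0$, and $M$ becomes the sum of the characters $(\chi,\chi^{-1})$ and $(\chi^{-1},\chi)$. Hence
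$$(\tilde M_X)_{\bf C}\simeq\cO(1,-1)\oplus\cO(-1,1).$$

The manifold $Y({\bf R})={\bf P}^2({\bf C})$ is embedded in $Y({\bf C})$ by $z\mapsto(z,\bar z)$. If $\xi$ is its hyperplane class, then $c_1(\cO(1,-1))$ restricts to $2\xi$. So the real vector bundle $\tilde M_X$ has Pontryagin class $p_1=4\xi^2$, and $p_1(f^*\tilde M_X)=36\xi^2\ne0$. By Theorem \ref{torsor}, the fibre of $\tilde M_X$ at the image of an unramified real point of $X$ is isometric to $M$. Since $Y({\bf R})$ is connected, $\tilde M_X$ is positive definite at every real point.

A symmetric bundle $V$ on $X$ splits topologically over $X({\bf R})$ into a positive part $V_+$ and a negative part $V_-$. If $V$ has a lagrangian, then both parts are isomorphic to it. Hence $V\mapsto p_1(V_+)-p_1(V_-)$ defines a homomorphism $W(X)\to H^4(X({\bf R}),{\bf Q})$. It takes the value $36\xi^2$ on $f^*\tilde M_X$ and the value $0$ on $\cO_X\otimes M$.
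\end{proof}

\end{document}
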